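\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nph}{N_{\rm ph}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\title{\bf Ordering of Energy Levels in the Fr\"ohlich Model:\\ Optimal Gaps and the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ electrons on the interval $(-L,L)$, coupled to phonons through the Fr\"ohlich Hamiltonian with no ultraviolet cutoff, and let $E(S)$ be the lowest energy at total spin $S$. Hiroshima, Kobayashi, Miyao and Tomioka proved that $E(S)$ increases strictly with $S$. They noted that the thermodynamic limit of this ordering is an open problem even without phonons. We prove that $E(S)-E(S-1)\ge \ex^{-CL/S}$, where $C$ depends only on upper bounds for the density, the coupling constant and integral norms of the potentials. The dependence on $L/S$ is optimal. Consequently, the ordering remains strict in the thermodynamic limit, and the ground state magnetization per unit length in a weak field $h$ is $O(1/\log(1/h))$. The proof combines a loop representation of the ground state with a local deformation of Brownian paths.
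\end{abstract}

\section{Introduction}

Whether itinerant electrons are ferromagnetic at zero temperature is decided by the way their lowest energy $E(S)$ depends on the total spin $S$. Since ferromagnetism is a bulk phenomenon, the relevant quantity is the energy per unit volume in the thermodynamic limit.
\medskip

In one dimension, Lieb and Mattis \cite{LM} proved that $E(S)$ is strictly increasing. Their theorem was carried over to positive temperature by Aizenman and Lieb \cite{AL}, to $\mathrm{SU}(n)$ chains by Hakobyan \cite{Hak}, and to lattice electrons coupled to phonons by Miyao \cite{Miy}. Hiroshima, Kobayashi, Miyao and Tomioka \cite{HKMT} established it for the Fr\"ohlich model without ultraviolet cutoff. Their paper is our starting point.
\medskip

A strict inequality in each finite volume does not prevent the limiting energy density from being constant on an interval of magnetizations. An arbitrarily weak field could then induce a macroscopic moment. The paramagnetic bound of \cite{AL} excludes such a moment at positive temperature, but becomes empty at zero temperature. The thermodynamic limit is listed as unresolved in \cite[Section 8]{HKMT}, also for the Schr\"odinger operator alone. Information is available in special situations, such as integrable models \cite{Yang}, dilute gases \cite{ARS} and mean-field models \cite{CMG}. For non-interacting electrons, the question belongs to the theory of eigenvalue splittings of Kirsch and Simon \cite{KS} and of the log-H\"older continuity of the integrated density of states, due to Craig and Simon \cite{CS}.
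\medskip

The purpose of this paper is to settle the problem for all integrable pair potentials and all coupling constants. We bound every gap $E(S)-E(S-1)$ from below by a function of $S/L$ alone, and we show that this function has the optimal form. The result may be viewed as a many-body version of the bounds in \cite{CS,KS}.
\medskip

The first difficulty is that the Perron--Frobenius theorem gives no size for the gap. We represent the ground state of spin $S$ by random planar diagrams with $2S$ infinite lines. Reversing the spins along one line gives a trial state with $S^{(3)}=S-1$, and the gap controls the rate at which this line annihilates with its neighbor. Typical neighbors are at distance $O(L/S)$, and we force them to meet at a cost $\ex^{-O(L/S)}$. Loop representations of this kind go back to \cite{AL,AN}. Positivity in the Temperley--Lieb basis \cite{TL} appears in \cite{NSS,RS}. Our comparison of path measures is in the spirit of \cite{DV}, and the local deformation follows the finite energy arguments of percolation theory \cite{BK}.
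\medskip

The second difficulty is that the deformation moves electrons through the phonon field, which is a white noise in space, and its cost must not grow with the volume. We prove a local energy estimate for this purpose. It uses the commutator method of Lieb and Yamazaki \cite{LY} and localization in Fock space \cite{DG,Lew}. Path fluctuations are controlled by the decomposition of Lyons and Zheng \cite{LZ}.
\medskip

The paper is organized as follows. Section \ref{SecMain} recalls the known ordering theorem and states our results. Section \ref{SecM} describes the $M$-subspaces in terms of paths and link patterns. Section \ref{SecProof} proves the lower bound, given the local energy estimates of Section \ref{SecLocal}. Section \ref{SecOpt} proves optimality, and Section \ref{SecRem} collects further remarks. The appendix justifies the regularization used in the proof.

\section{Main Results}\label{SecMain}

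\subsection{Previous Studies}
Let $D=(-L,L)$ and $N\ge2$. On $\mathfrak E=\bigwedge^N L^2(D\times\{-1,+1\})$ we consider
\[
T=-\frac12\sum_{j=1}^N\partial_j^2,\qquad U=\sum_{j=1}^NV(x_j)+\sum_{i<j}W(x_i-x_j),
\]
with Dirichlet boundary conditions. The potentials are real, and $W$ is even. Let $\mathfrak F$ be the bosonic Fock space over $L^2(D)$, with number operator $\Nph$, and let $a_k$ annihilate the plane wave of momentum $k\in\frac\pi L\Z$. For $\alpha\ge0$, the {\bf Fr\"ohlich Hamiltonian} $H_{\rm F}$ on $\mathfrak E\otimes\mathfrak F$ is the resolvent limit, as $\varepsilon\to+0$, of
\[
H_\varepsilon=T+U+\Nph+\Big(\frac{\sqrt2\,\alpha}{L}\Big)^{1/2}\sum_{j=1}^N\sum_{k}\ex^{-\varepsilon k^2}\big(\ex^{\mathrm ikx_j}a_k+\ex^{-\mathrm ikx_j}a_k^*\big).
\]
Sums of operators are understood as form sums; see Appendix \ref{App}. The possible values of the total spin form the set $\mathbb S_N=\{N/2,N/2-1,\dots\}\cap[0,\infty)$. For $S\in\mathbb S_N$, let $E(S)$ be the bottom of the spectrum of $H_{\rm F}$ on the states of total spin $S$.

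\begin{Thm}[{\cite{LM} for $\alpha=0$; \cite[Theorem 2.4]{HKMT} for $\alpha>0$}]\label{Old}
If $U$ is bounded from below and infinitesimally small with respect to $T$, then $E(S)>E(S-1)$ for all $S\in\mathbb S_N$ with $S\ge1$.
\end{Thm}

\subsection{Ordering of Energy Levels in the Thermodynamic Limit}
Fix an arbitrary number $K\ge2$. Our assumption is the following.
\begin{description}
\item[(H)] $\displaystyle N\le KL,\qquad 0\le\alpha\le K,\qquad \sup_{t\in\R}\int_{D\cap[t,t+1]}|V|\le K,\qquad \int_\R|W|\le K.$
\end{description}

\begin{Thm}\label{Main}
There is a constant $C$, depending only on $K$, such that {\bf (H)} implies
\[
E(S)-E(S-1)\ge\ex^{-CL/S}\qquad\text{for all $S\in\mathbb S_N$ with $S\ge1$}.
\]
\end{Thm}

Theorem \ref{Main} is proved in Section \ref{SecProof}, without using Theorem \ref{Old}. It has the following consequences for bulk systems.

\begin{Coro}\label{Bulk}
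Let $C$ be as in Theorem \ref{Main}.
\begin{itemize}
\item[\rm (i)] Consider any sequence of systems satisfying {\bf (H)} with $L\to\infty$, and spins with $S/L\to m$ and $S'/L\to m'>m\ge0$. Then
\[
\liminf\frac{E(S')-E(S)}{L}\ge\int_m^{m'}\ex^{-C/t}\,dt>0 .
\]
\item[\rm (ii)] Assume {\bf (H)}, and let $0<h<1$. Every $S$ which minimizes $E(S)-hS$ satisfies
\[
S\le\max\Big\{\frac12,\ \frac{CL}{\log(1/h)}\Big\}.
\]
In particular, there is no spontaneous magnetization at zero temperature.
\end{itemize}
\end{Coro}
\begin{proof}
Summing the gaps gives $E(S')-E(S)\ge\int_S^{S'}\ex^{-CL/s}ds$, which proves (i). A minimizer $S\ge1$ in (ii) satisfies $h\ge E(S)-E(S-1)\ge\ex^{-CL/S}$.
\end{proof}

The exponent $L/S$ cannot be improved, at any density.

\begin{Thm}\label{Opt}
Let $\rho>0$, $N\le\rho L$, and $S\in\mathbb S_N$ with $S\ge1$. There is a potential $V$ with $\|V\|_\infty\le\pi^2(1+\rho)^2$ such that, for $W=0$ and $\alpha=0$,
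\[
E(S')-E(S'-1)\le48\,(S/L)^2\,\ex^{-L/(4S)}\qquad(S'\in\mathbb S_N,\ 1\le S'\le S).
\]
\end{Thm}

The proof is given in Section \ref{SecOpt}.

\begin{Rem}
\begin{itemize}
\item Theorem \ref{Opt} also shows that the rate $1/\log(1/h)$ in Corollary \ref{Bulk} is optimal over the class {\bf (H)}, for large $K$.
\item For fixed $N,L,\alpha$, all integrable $V$ and $W$ satisfy {\bf (H)} for some $K$, so no lower bound on $U$ is required. Theorem \ref{Old}, on the other hand, admits some potentials which are not integrable up to the boundary.
\end{itemize}
\end{Rem}

\section{Structure of $M$-subspaces}\label{SecM}

\subsection{Preliminaries}\label{Prelim}
In Sections \ref{SecM}--\ref{SecLocal} we assume {\bf (H)}. The letter $C$ denotes constants which depend only on $K$ and may change from line to line.

Divide $D$ into equal {\bf cells} $I_a$, indexed by consecutive integers, of length $r\in[r_0/2,r_0]$. The number $r_0=r_0(K)\le1/K$ is fixed in Section \ref{SecLocal}. Such a division exists because $L\ge2/K$. We write $n_a$ for the number of electrons in $I_a$.

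Subdivide the cells so that $D$ consists of $\nu$ equal intervals, and let $P$ be the orthogonal projection onto the functions constant on each of them. Put
\[
\Phi(f)=a(f)+a(f)^*,\qquad\phi(x)=\Phi\big(P(x,\cdot)\big),\qquad g=(2\sqrt2\,\alpha)^{1/2}.
\]
By Appendix \ref{App}, it suffices to prove Theorem \ref{Main}, with $C$ depending only on $K$, for bounded $V,W$ and for
\begin{equation}\label{Hreg}
H=T+\Nph+\cU,\qquad\cU=U+g\sum_{j=1}^N\phi(x_j),
\end{equation}
with phonons in $\operatorname{ran}P$. From now on $E(S)$ refers to $H$. In the Schr\"odinger representation, the phonon variable is a standard Gaussian vector $q\in\R^\nu$. The field $\phi(x)$ is linear in $q$, and $-\Nph$ generates the Ornstein--Uhlenbeck process. The operator $H$ has compact resolvent.

Let $M=N/2-p$. As in \cite{LM} and \cite[Section 3]{HKMT}, a vector with $S^{(3)}=M$ is determined by its component with the first $p$ spins down, restricted to
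\[
D^{N,(p)}=\{y=(d_1,\dots,d_p,u_1,\dots,u_{N-p})\in D^N:\ d_1<\dots<d_p,\ u_1<\dots<u_{N-p}\}.
\]
This identifies $H$ on the $M$-subspace with the Dirichlet realization $H^{(p)}$ of \eqref{Hreg} on $D^{N,(p)}\times\R^\nu$. We write $z=(y,q)$, denote the product of the Lebesgue and Gaussian measures by $dz$, and extend functions by zero outside their domain. For $p\le N/2$,
\begin{equation}\label{Ep}
\cE_p:=\inf\operatorname{spec}H^{(p)}=\min\{E(S):S\ge N/2-p\}.
\end{equation}

Outside a null set, $y$ is equivalent to a pair $(x,\sigma)$, where $x_1<\dots<x_N$ are the positions in increasing order and $\sigma_i=\pm1$ is the spin at $x_i$. Up to a constant factor, the identification above sends an antisymmetric function $\Psi$ to
\begin{equation}\label{Sign}
\psi(x,\sigma,q)=(-1)^{\sum_{i:\sigma_i=-1}i}\,\Psi(x,\sigma,q).
\end{equation}
We also regard $\psi$ as a function of $(x,q)$ with values in $\bigotimes^N\mathbb C^2$, whose standard basis is denoted by $|\sigma\ra$.

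\subsection{Path Integral Representation}
Start $N$ independent Brownian motions at $x_1<\dots<x_N$, and let $x(t)$ be their increasing rearrangement. We say that the {\bf bond} $i\in\{1,\dots,N-1\}$ is closed at time $t$ if $x_i(t)=x_{i+1}(t)$. Subspaces of codimension two are polar, so almost surely two bonds are never closed at the same time. List the bonds in the order in which they close during $[0,\beta]$, omitting immediate repetitions. By continuity this list $i_1,\dots,i_m$ is finite. Define
\[
\Pi=2^{-m}e_{i_m}\cdots e_{i_1}.
\]
Here $e_i$ acts on the spins $i,i+1$. It annihilates $|{+}{+}\ra$ and $|{-}{-}\ra$, and maps each of $|{+}{-}\ra$ and $|{-}{+}\ra$ to $|{+}{-}\ra+|{-}{+}\ra$. Time reversal replaces $\Pi$ by $\Pi^*$.

\begin{Lemm}\label{Coll}
Attach the spin $\sigma_i$ to the motion starting at $x_i$. Given $x(\cdot)$, the probability that equal spins do not meet during $[0,\beta]$ and that the final spins, read from left to right, are $\sigma'$ equals $\la\sigma'|\Pi|\sigma\ra$.
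\end{Lemm}
\begin{proof}
Let $\tau_n$ be the stopping time at which $i_n$ enters the list, and put $\tau_{m+1}=\beta$. Between $\tau_n$ and $\tau_{n+1}$, only the two motions of ranks $i_n,i_n+1$ can meet. Let $\epsilon_n\in\{0,1\}$ record whether their order at the end of this interval differs from their order just before $\tau_n$.

Exchange the entire futures of these two motions at $\tau_n$. By the strong Markov property, this preserves the Wiener measure. It fixes $x(\cdot)$, changes $\epsilon_n$, and fixes every other $\epsilon_{n'}$. Thus, given $x(\cdot)$, the $\epsilon_n$ are independent and uniform. At the $n$-th step, equal spins are excluded and opposite spins are exchanged with probability $1/2$. This is the matrix $e_{i_n}/2$.
\end{proof}

Let $q(t)$ be an independent Ornstein--Uhlenbeck process. The weight
\[
\mathcal W=\one_{\{x(t)\in D^N\text{ for }t\le\beta\}}\exp\Big(-\int_0^\beta\cU(x(t),q(t))\,dt\Big)
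\]
does not involve the spins. Hence the Feynman--Kac formula for $H^{(p)}$ and Lemma \ref{Coll} give
\begin{equation}\label{FK}
(\ex^{-\beta H^{(p)}}\psi)(x,q)=\Ex_{x,q}\big[\mathcal W\,\Pi^*\psi(x(\beta),q(\beta))\big].
\end{equation}

\subsection{Expansion of the Ground State in Link Patterns}
Fix $S\in\mathbb S_N$. A {\bf link pattern} $\pi$ consists of $2S$ {\bf defects} $b_1<\dots<b_{2S}$ in $\{1,\dots,N\}$ and a pairing of the other sites by non-crossing arcs, none of which spans a defect. Each arc joins sites of opposite parity, and $b_k\equiv k\pmod2$.

Let $|\pi\ra$ be the sum of all $|\sigma\ra$ with opposite spins at the two ends of each arc and spin $+1$ on all defects. Define $|\pi;k\ra$ in the same way, but with spin $-1$ at $b_k$. When the sign \eqref{Sign} is undone, $|\pi\ra$ becomes, up to a scalar, a product of singlets and up spins. These products form a basis of the spin vectors with total spin $S$ and $S^{(3)}=S$; see \cite{NSS,TL}.

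The action of $e_i$ is read off from its definition.
\begin{itemize}
\item If $i,i+1$ are both defects, then $e_i|\pi\ra=0$.
\item If they are joined by an arc, then $e_i|\pi\ra=2|\pi\ra$.
\item Otherwise $e_i|\pi\ra=|\pi'\ra$, where $\pi'$ joins $i$ to $i+1$ and joins their former partners. If one of $i,i+1$ was a defect, this defect moves to the former partner of the other site.
\end{itemize}
In the last two cases the same formulas hold for $|\pi;k\ra$, since a moving defect keeps its spin and its rank. Therefore either $\Pi|\pi\ra=0$, or there are a pattern $\Pi\pi$ and a number $c>0$ with
\begin{equation}\label{Act}
\Pi|\pi\ra=c\,|\Pi\pi\ra,\qquad\Pi|\pi;k\ra=c\,|\Pi\pi;k\ra .
\end{equation}
When $\Pi|\pi\ra=0$, any function of $\Pi\pi$ is understood to be zero. The same conventions apply to $\Pi^*$.

\begin{Lemm}\label{Pos}
There is a normalized eigenfunction of $H^{(N/2-S)}$ with eigenvalue $E(S)$ of the form $\psi=\sum_\pi c_\pi(x,q)|\pi\ra$ with all $c_\pi\ge0$.
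\end{Lemm}
\begin{proof}
The functions with non-negative coefficients form a closed cone, which spans the states with total spin $S$ and $S^{(3)}=S$. By \eqref{FK} and \eqref{Act}, the semigroup preserves this cone. So does the projection $\lim_{\beta\to\infty}\ex^{-\beta(H-E(S))}$ on that space. Since the projection is not zero, it is non-zero on some vector of the cone.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecProof}

\subsection{Outline of the Proof}
The interaction enters the argument through the following estimates, which are proved in Section \ref{SecLocal}.

\begin{Prop}\label{Local}
Let $0\le p\le N$.
\begin{itemize}
\item[\rm (i)] In a normalized ground state of $H^{(p)}$, the expectations of $\sum_an_a^3$ and of $\sum_{i<j}\log_+(1/|y_i-y_j|)$ are at most $CL$.
\item[\rm (ii)] Let $\zeta\in\R^N$ have $m$ non-zero components. If $f(y,q)$ and $f(y-\zeta,q)$ both belong to the form domain of $H^{(p)}$, then
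\[
\big\la f\,\big|\,\{\cU(y+\zeta,q)-\cU(y,q)\}f\big\ra\le\big\la f\,\big|\,(H^{(p)}-\cE_p+Cm)f\big\ra .
\]
\end{itemize}
\end{Prop}

From these we shall derive a bound for a single step.

\begin{Thm}\label{Step}
Let $S\ge1$ and $p=N/2-S$, and suppose that $E(S)=\cE_p$. Then
\[
\delta:=\cE_p-\cE_{p+1}\ge\ex^{-CL/S}.
\]
\end{Thm}

\subsubsection*{Proof of Theorem \ref{Main}, given Theorem \ref{Step}}
The hypothesis $E(S)=\cE_p$ holds for $S=N/2$. Whenever it holds with $S\ge1$, we get $\cE_{p+1}<\cE_p$, and \eqref{Ep} then forces $E(S-1)=\cE_{p+1}$. Downward induction on $S$ completes the proof. \qed
\medskip

In the rest of this section, $S,p,\delta$ are as in Theorem \ref{Step}, and $\psi$ is as in Lemma \ref{Pos}. Note that $\delta\ge0$ by \eqref{Ep}.

\subsection{Reversal of a Line}
Write $\pi\sim\pi'$ if $\la\pi'|\pi\ra\ne0$. Draw the arcs of $\pi$ below the horizontal axis, with its defects as downward rays, and draw $\pi'$ above the axis in the same way. A configuration $\sigma$ occurring in both $|\pi\ra$ and $|\pi'\ra$ is an orientation of the resulting curves in which all rays point upward; $\sigma_i$ is the vertical direction at site $i$. Hence, for $\pi\sim\pi'$, the diagram consists of closed loops and $2S$ disjoint infinite lines. The $k$-th line joins the $k$-th defects of $\pi$ and $\pi'$, and the loops may be oriented freely.

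Since $\|\psi\|=1$, the weight
\begin{equation}\label{Law}
c_\pi(x,q)\,c_{\pi'}(x,q)\,\la\bar\sigma|\pi\ra\la\bar\sigma|\pi'\ra
\end{equation}
defines a probability law for $(x,q,\pi,\pi',\bar\sigma)$. Given $(x,q,\pi,\pi')$, the loops are oriented independently and uniformly. For $1\le k\le2S-1$, reverse the $k$-th line and call the new configuration $\sigma$. Then $z=(x,\sigma,q)$ belongs to $D^{N,(p+1)}\times\R^\nu$, and $(z,\pi)$ has the law
\[
\mu(dz,\pi)=\xi_\pi(z)\chi_\pi(z)\,dz,\qquad\xi_\pi(z)=c_\pi(x,q)\la\sigma|\pi;k\ra,\qquad\chi_\pi=\sum_{\pi'\sim\pi}\xi_{\pi'}.
\]
Our trial state is the unit vector $w=(\sum_\pi\xi_\pi\chi_\pi)^{1/2}$.

Let $\mathfrak m_z$ be the Feynman--Kac measure of $H^{(p+1)}-\cE_p$ on paths $(z(t))_{0\le t\le\beta}$ starting at $z$, and put $\mathfrak m=\int dz\,\mathfrak m_z$. The measure $\mathfrak m$ is invariant under time reversal, and
\[
\int f(z(0))f'(z(\beta))\,d\mathfrak m=\la f|\ex^{-\beta(H^{(p+1)}-\cE_p)}f'\ra\qquad(f,f'\ge0).
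\]
On pairs $(\pi,z(\cdot))$ define, with $0/0=0$,
\[
d\Gamma=\frac{\xi_\pi\chi_\pi}{w}(z(0))\;w(z(\beta))\,d\mathfrak m,\qquad\mathcal K=\{\Pi|\pi\ra=0\}.
\]

\begin{Lemm}\label{Hell}
Put $\epsilon=\ex^{\delta\beta}-1$. Then $\Gamma(\mathcal K)\le\epsilon$. Moreover, every event $\cG$ determined by $(z(0),\pi)$ satisfies $\Gamma(\cG)^{1/2}\ge\mu(\cG)^{1/2}-\epsilon^{1/2}$.
\end{Lemm}
\begin{proof}
For any function $G$ of a link pattern, we claim that
\begin{equation}\label{Inv}
\int\sum_{\pi'}G(\Pi^*\pi')\,\xi_{\pi'}(z(\beta))\,d\mathfrak m_z=\sum_\pi G(\pi)\,\xi_\pi(z).
\end{equation}
By Lemma \ref{Coll}, the left-hand side equals
\[
\ex^{\beta\cE_p}\,\Ex_{x,q}\Big[\mathcal W\sum_{\pi'}G(\Pi^*\pi')\,c_{\pi'}(x(\beta),q(\beta))\,\la\sigma|\Pi^*|\pi';k\ra\Big].
\]
By \eqref{Act} and \eqref{FK}, the terms with $\Pi^*\pi'=\pi$ sum to $G(\pi)\la\sigma|\pi;k\ra$ times the coefficient of $|\pi\ra$ in $\ex^{-\beta(H^{(p)}-\cE_p)}\psi=\psi$. This proves \eqref{Inv}.

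Consider now
\[
d\Gamma_0=\xi_\pi(z(0))\,\chi_{\Pi\pi}(z(\beta))\,d\mathfrak m,
\]
which vanishes on $\mathcal K$. The relations $\pi'\sim\Pi\pi$ and $\Pi^*\pi'\sim\pi$ both mean $\la\pi'|\Pi|\pi\ra\neq0$. Thus \eqref{Inv} with $G=\one_{\{\cdot\,\sim\pi\}}$ shows that $(z(0),\pi)$ has law $\mu$ under $\Gamma_0$. The time reversal of \eqref{Inv}, with $G$ the indicator of a single pattern, shows that $(z(\beta),\Pi\pi)$ has law $\mu$ as well. Hence $\Gamma_0$ is a probability measure, and under it the positive variables
\[
F_0=(\chi_\pi/w)(z(0)),\qquad F_1=(\chi_{\Pi\pi}/w)(z(\beta))
\]
have the same law. It follows that
\[
\int\sqrt{d\Gamma\,d\Gamma_0}=\int\sqrt{F_0/F_1}\,d\Gamma_0\ge1 .
\]
Indeed, if both variables are truncated to $[1/n,n]$, the inequality is Jensen's. The truncated integrands are dominated by the integrable function $\max\{1,\sqrt{F_0/F_1}\}$, so we may let $n\to\infty$.

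The total mass of $\Gamma$ is $\la w|\ex^{-\beta(H^{(p+1)}-\cE_p)}w\ra\le\ex^{\delta\beta}$. Consequently $\int(\sqrt{d\Gamma}-\sqrt{d\Gamma_0})^2\le\epsilon$. Restricting this integral to $\mathcal K$ gives the first assertion. Restricting it to $\cG$ and using the triangle inequality gives the second.
\end{proof}

\subsection{Choice of the Line}
Call a bond $i$ {\bf exposed} if $b_k\le i<b_{k+1}$ and no arc of $\pi$ spans the point $i+\frac12$. The exposed bonds $i_1<\dots<i_n$ satisfy $i_1=b_k$ and $i_n+1=b_{k+1}$, and $i_s+1$ is joined to $i_{s+1}$ by an arc. They all have the parity of $k$, so the corresponding $e_i$ commute. Applied from left to right, these operators move the $k$-th defect to $i_2,i_3,\dots,i_n$, and the last one acts on two defects. Hence
\begin{equation}\label{Kill}
\prod_{i\text{ exposed}}e_i\,|\pi\ra=0 .
\end{equation}
Put $\gamma_i=x_{i+1}-x_i$ and $v_j=u_{j+k-1}$, and define
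\[
\mathcal A_k=\sum_{i=b_k-1}^{b_{k+1}}\Big(1+\gamma_i+\log_+\frac1{\gamma_i}\Big),\qquad\mathcal M_k=\sum_j\ex^{-|v_j-d_j|}.
\]
Here and below, terms and conditions referring to non-existent bonds or electrons are omitted.

\begin{Lemm}\label{Choice}
There are $k\in\{1,\dots,2S-1\}$ and $\ell\in[1,CL/S]$ such that $\int\mathcal M_kw^2dz\le\ell$ and the event
\[
\cG=\{\mathcal A_k\le\ell,\ \ (\sigma_i,\sigma_{i+1})=(-1,+1)\text{ for every exposed bond }i\}
\]
satisfies $\mu(\cG)\ge\frac12\,4^{-\ell}$.
\end{Lemm}
\begin{proof}
We realize all values of $k$ on the probability space \eqref{Law}. Each bond contributes to at most three of the $\mathcal A_k$. Since $N+\sum_i\gamma_i\le CL$, Proposition \ref{Local}(i) gives $\sum_k\Ex\mathcal A_k\le CL$.

For $\mathcal M_k$, put $s_i=\sum_{n\le i}\sigma_n$ and $\bar s_i=\sum_{n\le i}\bar\sigma_n$. The $k$-th line separates the plane, so its crossings of the axis, read from left to right, alternate in direction, and the first one is upward before the reversal. Thus $\bar s_i-s_i\in\{0,2\}$. If $d_j=x_i$ and $v_j=x_{i'}$, then $s_i-(k-1)$ is the number of up spins among the first $i$ sites minus the number among the first $i'$ sites. Therefore $|\bar s_i-k|\le|i-i'|+1$. Since $\bar s_i$ does not depend on $k$,
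\[
\sum_k\mathcal M_k\le\sum_{i\ne i'}(2|i-i'|+3)\,\ex^{-|x_i-x_{i'}|}\le3\sum_n\Big(\sum_i\ex^{-|x_i-x_n|}\Big)^2\le C\sum_an_a^3 .
\]
The second inequality counts the $|i-i'|+1$ sites $n$ between $i$ and $i'$. The third follows from the H\"older and Young inequalities. So $\sum_k\Ex\mathcal M_k\le CL$.

As $2S-1\ge S$, there is $k$ with $\ell:=2\,\Ex(\mathcal A_k+\mathcal M_k)\le CL/S$. We have $\ell\ge1$, and $\mathcal A_k\le\ell$ with probability at least $1/2$. This event depends only on $(x,\pi)$.

Now fix $(x,q,\pi,\pi')$. For an exposed bond $i$, the downward ray from $i+\frac12$ meets no curve, so this point lies between the lines $k$ and $k+1$. Hence the sites $i,i+1$ lie on these two lines or on loops. Along any curve, both the parity of the sites and the spin alternate. After the reversal, the rule
\[
\sigma_n=-1\iff n\equiv k\pmod 2
\]
holds at $b_k$ and at $b_{k+1}$, and therefore on both lines. On each loop it holds independently with probability $1/2$. At most $2\ell$ loops are involved when $\mathcal A_k\le\ell$, and the lemma follows.
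\end{proof}

We fix these $k$ and $\ell$, and take $\beta=\ell$.

\subsection{Two Estimates for the Path Measure}
For a non-negative path functional $G$, put
\[
[G]=\sup\Big\{\int G\,f(z(0))f'(z(\ell))\,d\mathfrak m:\ f,f'\ge0,\ \|f\|=\|f'\|=1\Big\}.
\]

\begin{Lemm}\label{LZ}
Let $F\ge0$, and suppose that $G\le F(B)F(B')$ whenever $y(t)-y(0)=\frac12(B(t)+B'(t))$ with continuous $B,B'$ starting at $0$. Then $[G]\le\ex^{\delta\ell}\,\Ex[F^2]$, where the expectation refers to standard Brownian motion in $\R^N$.
\end{Lemm}
\begin{proof}
Let $\varphi$ be the normalized ground state of $H^{(p+1)}$. It is strictly positive because the domain is connected. The measure $\mathbb Q=\ex^{-\delta\ell}\varphi(z(0))\varphi(z(\ell))\,\mathfrak m$ is the law of the stationary reversible ground state diffusion. We use the Lyons--Zheng decomposition \cite{LZ}, \cite[Section 5.7]{FOT}. With $b=\nabla_y\log\varphi$, the forward and backward equations are
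\[
y(t)-y(0)=B(t)+\int_0^tb(z(s))\,ds,\qquad y(\ell-t)-y(\ell)=\hat B(t)+\int_{\ell-t}^\ell b(z(s))\,ds .
\]
Here $B$ is a Brownian motion independent of $z(0)$, and $\hat B$ is a Brownian motion independent of $z(\ell)$. The process $B'(t)=\hat B(\ell-t)-\hat B(\ell)$ is again a Brownian motion independent of $z(\ell)$. Eliminating the drift gives $y(t)-y(0)=\frac12(B(t)+B'(t))$. By the Cauchy--Schwarz inequality and independence,
\[
\int Gf(z(0))f'(z(\ell))\,d\mathfrak m\le\ex^{\delta\ell}\,\Ex_{\mathbb Q}\Big[\frac f\varphi(z(0))F(B)\cdot\frac{f'}\varphi(z(\ell))F(B')\Big]\le\ex^{\delta\ell}\,\Ex[F^2].\qedhere
\]
\end{proof}

\begin{Lemm}\label{Shift}
Let $\zeta:[0,\ell]\to\R^N$ be continuous and piecewise linear, with $m(t)$ non-zero components at time $t$. Let $\Omega$ be the event that $y(t)+\zeta(t)\in D^{N,(p+1)}$ for all $t$, and put
\begin{equation}\label{DefY}
Y=\int_0^\ell\big\{\cU(y(t)+\zeta(t),q(t))-\cU(y(t),q(t))\big\}\,dt .
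\end{equation}
Then $[\one_\Omega\ex^Y]\le\exp\big(\delta\ell+C\int_0^\ell m(t)\,dt\big)$.
\end{Lemm}
\begin{proof}
For constant $\zeta$, consider $H-\cE_p-\{\cU(y+\zeta,q)-\cU(y,q)\}$ with Dirichlet conditions on $D^{N,(p+1)}\cap(D^{N,(p+1)}-\zeta)$. By Proposition \ref{Local}(ii), this operator is at least $-\delta-Cm$. The Feynman--Kac formula and the Markov property then prove the assertion for step functions $\zeta$.

In general, approximate $\zeta(t)$ by $\zeta(\lfloor nt\rfloor/n)$. By compactness, a path in $\Omega$ satisfies the approximate constraint for large $n$. We may take $V$ and $W$ continuous (Appendix \ref{App}), and almost surely $y+\zeta$ spends no time on the discontinuity set of $\cU$. Hence the approximations of $Y$ converge, and Fatou's lemma applies.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{Step}}
It suffices to prove that $\epsilon=\ex^{\delta\ell}-1\ge\ex^{-C\ell}$, since then $\delta\ge\ell^{-1}\log(1+\ex^{-C\ell})$ with $1\le\ell\le CL/S$. By Lemma \ref{Choice}, we may assume that $\epsilon\le\mu(\cG)/4$. Then $\ex^{\delta\ell}\le2$, and Lemma \ref{Hell} gives $\Gamma(\cG)\ge\frac18\,4^{-\ell}$. We shall deform paths in $\cG$ into paths in $\mathcal K$.
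\medskip

\noindent{\bf Step 1. Fixing the initial geometry.}
On $\cG$, let $i$ be an exposed bond. Then $\sum_{n\le i}\sigma_n=k-2$, so $(x_i,x_{i+1})=(d_j,v_j)$ at time $0$ for some $j$. Let $J$ be the set of these indices $j$.

Put $\Lambda=\{(3/2)^n:n\in\Z\}$. Let $\bar\lambda_j$ and $\underline\lambda_j$ be the largest elements of $\Lambda$ not exceeding $\gamma_i/16$ and $\min\{\gamma_{i-1},\gamma_i,\gamma_{i+1}\}/16$, respectively, and set $\Lambda_j=\Lambda\cap[\underline\lambda_j,\bar\lambda_j]$. At time $0$,
\begin{equation}\label{Geo}
16\bar\lambda_j\le v_j-d_j<24\bar\lambda_j,\qquad d_j-v_{j-1}\ge16\underline\lambda_j,\qquad d_{j+1}-v_j\ge16\underline\lambda_j .
\end{equation}
Since $\mathcal A_k\le\ell$, we have $J-\min J\subset[0,\ell]$ and
\begin{equation}\label{Size}
\sum_{j\in J}\bar\lambda_j\le\frac{\ell}{16},\qquad\sum_{j\in J}\big(1+|\log\underline\lambda_j|+|\log\bar\lambda_j|\big)\le C\ell .
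\end{equation}
The number of integer vectors whose length and $\ell^1$-norm are $O(\ell)$ is $\ex^{O(\ell)}$. So, up to translation of the indices, the data $(J,(\Lambda_j)_{j\in J})$ take at most $\ex^{C\ell}$ values. Fix a value of largest $\Gamma$-measure. Let $\cG_n$ be the part of $\cG$ on which this value occurs with $\min J=n$. The events $\cG_n$ are disjoint and determined by $(z(0),\pi)$, and
\begin{equation}\label{Mass}
\sum_n\Gamma(\cG_n)\ge\ex^{-C\ell}.
\end{equation}

Fixing $n$ would cost a factor $N$, so we sum over $n$ instead. On $\cG_n$ put $R=|v_n(\ell)-d_n(\ell)|$, and define
\[
f_n=\sum_\pi\one_{\cG_n}\frac{\xi_\pi\chi_\pi}{w},\qquad f_n'=\ex^{-|v_n-d_n|/2}\,w .
\]
Then $\sum_n\|f_n\|^2\le1$ because $\sum_nf_n\le w$, and $\sum_n\|f_n'\|^2\le\ell$ by Lemma \ref{Choice}. Thus any path functionals $G_n\ge0$ satisfy
\begin{equation}\label{Sum}
\sum_n\int_{\cG_n}G_n\ex^{-R/2}\,d\Gamma=\sum_n\int G_nf_n(z(0))f'_n(z(\ell))\,d\mathfrak m\le\sqrt\ell\,\max_n\,[G_n].
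\end{equation}

\noindent{\bf Step 2. Fixing the time scales.}
For a real path $f$, let $\tau_\lambda(f)$ be the first $t\le\ell$ with $|f(t)-f(0)|\ge\lambda$, or $\infty$ if there is none. Attach to $j\in J$ the four coordinates $v_{j-1},d_j,v_j,d_{j+1}$. Each coordinate is attached to at most two indices. For $\lambda\in\Lambda_j$, let $\tau_{j,\lambda}$ be the minimum of $\tau_\lambda$ over the coordinates attached to $j$, and put
\[
m_{j,\lambda}=\big\lceil\lambda+\lambda^2/\tau_{j,\lambda}\big\rceil,\qquad\Sigma=\sum_{j\in J}\sum_{\lambda\in\Lambda_j}m_{j,\lambda}.
\]
On $\cG_n$, let $\mathcal I_n$ be the set of pairs $(s,\lambda)$ such that $y_s$ is attached to some $j$ with $\lambda\in\Lambda_j$. This set is deterministic, and it has at most $C\ell$ elements by \eqref{Size}. Let $\Delta_n(y)$ be the increment of $v_n-d_n$ over $[0,\ell]$. With $c=1/200$, we have on $\cG_n$
\[
\ex^{c\Sigma+R}\le\ex^{C\ell}G_n(y),\qquad G_n(y):=\exp\Big(2c\sum_{(s,\lambda)\in\mathcal I_n}\frac{\lambda^2}{\tau_\lambda(y_s)}+|\Delta_n(y)|\Big).
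\]
If $y-y(0)=\frac12(B+B')$, then $\tau_\lambda(y_s)\ge\min\{\tau_\lambda(B_s),\tau_\lambda(B'_s)\}$. Hence $G_n(y)\le G_n(B)G_n(B')$.

For a Brownian motion $B$, continued beyond time $\ell$, the time $\tau_\lambda(B_s)$ is at least the time $B_s$ needs to move by $\lambda/3$ after $|B_s|$ first reaches $2\lambda/3$. By the strong Markov property, these latter times are independent for different pairs $(s,\lambda)$ with $\lambda\in\Lambda$. Each is distributed as $\lambda^2\vartheta/9$, where $\vartheta$ is the exit time from $(-1,1)$. Since $\mathbb P(1/\vartheta\ge t)\le2\ex^{-t/2}$ and $72c<1/2$,
\[
\Ex[G_n(B)^2]\le\big(\Ex\,\ex^{72c/\vartheta}\big)^{|\mathcal I_n|/2}\big(\Ex\,\ex^{4|\Delta_n(B)|}\big)^{1/2}\le\ex^{C\ell}.
\]
Lemma \ref{LZ} and \eqref{Sum} now give $\sum_n\int_{\cG_n}\ex^{c\Sigma+R/2}d\Gamma\le\ex^{C\ell}$.

By Markov's inequality and \eqref{Mass}, there is $C_1=C_1(K)$ such that $\Sigma+R\le C_1\ell$ on at least half of the $\Gamma$-mass of $\bigcup_n\cG_n$. On that part the integers $m_{j,\lambda}$, indexed by $(j-n,\lambda)$, take at most $\ex^{C\ell}$ joint values. Fixing a value of largest measure, we obtain events $\cB_n\subset\cG_n$ on which all $m_{j,\lambda}$ are deterministic and
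\begin{equation}\label{MassB}
\Sigma+R\le C\ell,\qquad\Gamma(\cB)\ge\ex^{-C\ell}\quad\text{for }\cB=\bigcup_n\cB_n .
\end{equation}

\noindent{\bf Step 3. The deformation.}
Put $t_{j,\lambda}=\lambda^2/m_{j,\lambda}$ and $t_j=t_{j,\bar\lambda_j}$. On $\cB_n$ we have $t_{j,\lambda}<\tau_{j,\lambda}$ and $t_j\le\bar\lambda_j<\ell$. Define
\[
\zeta_j(t)=\begin{cases}
13\max_{\lambda\in\Lambda_j}\lambda\min\{2t/t_{j,\lambda},1\},&0\le t\le t_j/2,\\[2pt]
26\,\bar\lambda_j\,(1-t/t_j)_+,&t\ge t_j/2 .
\end{cases}
\]
This function is continuous and piecewise linear. It vanishes outside $(0,t_j)$ and attains its maximum $13\bar\lambda_j$ at $t_j/2$. Moreover, $\int\dot\zeta_j^2\,dt\le26^2\sum_\lambda m_{j,\lambda}$.

For each $j\in J$, replace $d_j$ by $\tilde d_j=d_j+\zeta_j$ and $v_j$ by $\tilde v_j=v_j-\zeta_j$. Leave all other coordinates unchanged. On $\cB_n$ this is a deterministic shift $y\mapsto y+\zeta$ with $\zeta(0)=\zeta(\ell)=0$. By \eqref{Size} and \eqref{MassB},
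\begin{equation}\label{Cost}
\int_0^\ell|\dot\zeta|^2\,dt\le C\ell,\qquad\int_0^\ell m(t)\,dt=2\sum_{j\in J}t_j\le\ell .
\end{equation}
Let $\varrho_j(t)$ be the largest displacement, up to time $t$, of the four undeformed coordinates attached to $j$. Then $\varrho_j(t)<\bar\lambda_j$ for $t\le t_j$. We verify three properties.

\begin{itemize}
\item[(a)] \emph{The deformed path stays in $D^{N,(p+1)}$.} For $t\le t_j$, \eqref{Geo} gives
\[
\tilde d_j(t)<d_j(0)+14\bar\lambda_j<v_j(0)-\bar\lambda_j<d_{j+1}(t).
\]
In particular $\tilde d_j(t)<L$. Symmetrically, $\tilde v_j(t)$ exceeds $v_{j-1}(t)$ and $-L$. Down spins are only moved to the right and up spins only to the left, so all order relations are preserved.

\item[(b)] \emph{For $t\le t_j/2$, we have $\tilde d_j>v_{j-1}$ and $\tilde v_j<d_{j+1}$.} By \eqref{Geo}, it suffices to check that $2\varrho_j(t)<16\underline\lambda_j+\zeta_j(t)$. This is clear if $\varrho_j(t)<\underline\lambda_j$. Otherwise choose $\lambda\in\Lambda_j$ with $\lambda\le\varrho_j(t)<3\lambda/2$. Then $t\ge\tau_{j,\lambda}>t_{j,\lambda}$, and hence $\zeta_j(t)\ge13\lambda>2\varrho_j(t)$.

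\item[(c)] \emph{The paths $\tilde d_j$ and $\tilde v_j$ meet before $t_j/2$.} Indeed, at that time
\[
\tilde d_j>d_j(0)+12\bar\lambda_j>v_j(0)-12\bar\lambda_j>\tilde v_j .
\]
\end{itemize}

By (a)--(c), the electrons $\tilde d_j$ and $\tilde v_j$ meet each other before either meets a third electron. So each exposed bond $i$ closes before the bonds $i\pm1$. In the product $\Pi$ of the deformed path, the earliest factor $e_i$ therefore commutes with all earlier factors. Moving these factors to the right and using \eqref{Kill}, we find $\Pi|\pi\ra=0$.

Thus the image $\tilde\cB_n$ of $\cB_n$ lies in $\mathcal K$, up to a null set. The sets $\tilde\cB_n$ are disjoint because the deformation fixes $(z(0),\pi)$.
\medskip

\noindent{\bf Step 4. The cost of the deformation.}
On $\cB_n$, let $X=\int_0^\ell\dot\zeta\cdot dy$, and let $Y$ be given by \eqref{DefY}. The density of $\Gamma$ with respect to $\mathfrak m$ depends only on $\pi$ and the endpoints, which are unchanged. By (a), the Cameron--Martin formula and Lemma \ref{Hell},
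\[
\epsilon\ge\sum_n\Gamma(\tilde\cB_n)=\int_\cB\exp\Big(-X-\frac12\int_0^\ell|\dot\zeta|^2dt-Y\Big)d\Gamma\ge\ex^{-C\ell}\int_\cB\ex^{-X-Y}d\Gamma .
\]
Lemma \ref{LZ} with $F(B)=\exp(\frac12\int\dot\zeta\cdot dB)$ and \eqref{Cost} give $[\ex^X]\le\ex^{C\ell}$. Lemma \ref{Shift} and \eqref{Cost} give $[\one_\Omega\ex^Y]\le\ex^{C\ell}$. Since $\cB_n\subset\Omega$ and $R\le C\ell$ on $\cB_n$, it follows from \eqref{Sum} that $\int_\cB\ex^Xd\Gamma$ and $\int_\cB\ex^Yd\Gamma$ are at most $\ex^{C\ell}$. By H\"older's inequality,
\[
\Gamma(\cB)^3\le\int_\cB\ex^{-X-Y}d\Gamma\int_\cB\ex^Xd\Gamma\int_\cB\ex^Yd\Gamma\le\ex^{C\ell}\epsilon .
\]
Together with \eqref{MassB}, this yields $\epsilon\ge\ex^{-C\ell}$. \qed

\section{Proof of Proposition \ref{Local}}\label{SecLocal}

\subsection{The Interaction in a Cell}
In this section $C_0$ denotes constants which depend on $K$ but not on $r$. Constants $C$ may also depend on $r_0$, which will be fixed in terms of $K$. Operator inequalities are meant on the form domain of $H^{(p)}$. The estimates of this subsection also hold for fewer than $N$ electrons.

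Let $N_a$ be the number of phonons in $I_a$, and put
\[
\la f|T_af\ra=\frac12\sum_j\|\one_{I_a}(y_j)\,\partial_jf\|^2,\qquad Q_a=T_a+N_a .
\]
At least half of the electrons in a cell have the same spin. Extend $f$ antisymmetrically in each spin species and fill the Neumann levels $\pi^2m^2/(2r^2)$, $m\ge0$, of the cell. This gives
\begin{equation}\label{Pauli}
n_a^3\le C_0(r^2T_a+1).
\end{equation}
The numbers $W_m=\int_{(m-1)r}^{(m+1)r}|W|$ have sum at most $2K$. We can therefore choose a symmetric probability distribution $\kappa$ on $\Z$ with $\kappa_0,\kappa_{\pm1}\ge1/4$ and $W_m\le8K\kappa_m$. For a real measurable function $\theta$ with $|\theta|\le1$, define
\[
\mathcal V_a=\sum_{j:\,y_j\in I_a}\Big(|V(y_j)|+\sum_{i\ne j}|W(y_j-y_i)|\Big),\qquad\phi_a^\theta=\sum_{j:\,y_j\in I_a}\theta(y_j)\phi(y_j).
\]

\begin{Lemm}\label{Cell}
We have $\mathcal V_a\pm g\phi_a^\theta\le C_0\,r^{1/2}\sum_b\kappa_{a-b}Q_b+C$.
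\end{Lemm}
\begin{proof}
Put $Z_a=rT_a+n_a^3/r$. We work on one product of cells at a time, so that all $n_b$ are constants. For every integer $n\ge1$, the Sobolev inequality on intervals of length $r/n$ gives
\[
\sup_{I_a}|f|^2\le\frac rn\int_{I_a}|f'|^2+\frac{2n}r\int_{I_a}|f|^2 .
\]
Apply this in each variable $y_j\in I_a$. With $n=1$, the terms containing $V$ are bounded by $2KZ_a$. With $n=n_b$, the terms containing $W$ with $y_i\in I_b$ are bounded by
\[
2W_{a-b}\big(rT_a+n_an_b^2/r\big)\le2W_{a-b}(Z_a+Z_b).
\]
Thus $\mathcal V_a\le C_0\sum_b\kappa_{a-b}Z_b$.

For real $u$ supported in $I_a$, we have $\int u(x)\phi(x)\,dx=\Phi(Pu)$ and
\[
\|\Phi(Pu)f\|\le2\|u\|\,\|(N_a+1)^{1/2}f\| .
\]
Suppose $n_a\ge1$, and cut $I_a$ into intervals of length $s=r/n_a$. On each of them write $\theta\phi=\bar\phi+G'$, where $\bar\phi$ is the mean of $\theta\phi$ and $G$ vanishes at both endpoints. Both $\bar\phi$ and $G(x)$ have the form $\Phi(Pu)$, with $\|u\|\le s^{-1/2}$ and $\|u\|\le s^{1/2}$, respectively. Integration by parts produces no boundary terms, and so
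\begin{align*}
|\la f|\phi_a^\theta f\ra|&\le2\|(N_a+1)^{1/2}f\|\Big(n_as^{-1/2}\|f\|+2s^{1/2}\sum_{j:\,y_j\in I_a}\|\partial_jf\|\Big)\\
&\le6\la f|(N_a+1)f\ra^{1/2}\la f|Z_af\ra^{1/2}.
\end{align*}
Hence $\pm\phi_a^\theta\le3r^{1/2}(N_a+1)+3r^{-1/2}Z_a$. Finally, $Z_b\le C_0(rT_b+1/r)$ by \eqref{Pauli}.
\end{proof}

From now on $C_0$ is the constant of Lemma \ref{Cell}, and we fix $r_0\le1/K$ so that
\begin{equation}\label{r0}
192\,C_0\,r_0^{1/2}\le1 .
\end{equation}

\subsubsection*{Proof of Proposition \ref{Local}(i)}
Summing Lemma \ref{Cell} over $a$ gives $\pm\cU\le\frac12(T+\Nph)+CL$. For any numbers of up and down spins with sum at most $N$, the free ground state has $T\le CN^3/L^2\le CL$ and $\Nph=0$. Using it as a trial state, we see that the normalized interacting ground state satisfies
\begin{equation}\label{Global}
\la T+\Nph\ra\le CL .
\end{equation}
The bound on $\sum_an_a^3$ now follows from \eqref{Pauli}. The other bound follows by summing Lemma \ref{Cell} with $\theta=0$ and with $W$ replaced by $\log_+(1/|x|)$, whose integral is $2\le K$. \qed

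\subsection{Local Stability}

\begin{Lemm}\label{Add}
Adding an electron of either spin to a system with $n<N$ electrons of prescribed spins raises the ground state energy by at most $C$.
\end{Lemm}
\begin{proof}
Let $f(y,q)$ be the normalized ground state of the $n$ electrons. For $t\in D$, put
\[
F_0(t,y)=\min\big\{1,\ 2K\operatorname{dist}\big(t,\{y_1,\dots,y_n,\pm L\}\big)\big\},\qquad F(\cdot,y)=\frac{F_0(\cdot,y)}{\|F_0(\cdot,y)\|}.
\]
The set where $F_0(\cdot,y)<1$ has measure at most $N/K\le L$, so $\|F_0(\cdot,y)\|^2\ge L$. Consequently $F^2\le1/L$ and $\int|\nabla_{t,y}F|^2dt\le C$.

The function $Ff$ vanishes when $t$ meets another electron or the boundary. It thus splits into disjointly supported pieces, each of which lies in the form domain of the larger system after relabeling. So its energy bounds the new ground state energy from above.

Since $\int F^2dt=1$ for every $y$, the cross terms in the kinetic energy vanish, and the kinetic energy increases by at most $C$. The new potential terms contribute at most $(\|V\|_{L^1(D)}+N\|W\|_{L^1})/L\le C$. By \eqref{Global}, the new field term contributes at most $2gL^{-1/2}\|(\Nph+1)^{1/2}f\|\le C$.
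\end{proof}

\begin{Lemm}\label{Stab}
For every summable $\eta:\Z\to[0,1]$,
\[
\sum_a\eta_aQ_a\le32\,(H^{(p)}-\cE_p)+C\sum_{a\in\Z}\eta_a .
\]
\end{Lemm}
\begin{proof}
Put $\omega=\sum_{n\ge0}2^{-n-2}\kappa^{*n}*\eta$. Then
\[
\eta/4\le\omega\le1/2,\qquad\sum_{a\in\Z}\omega_a=\frac12\sum_{a\in\Z}\eta_a,\qquad\kappa*\omega\le2\omega .
\]
In particular $\omega_{a\pm1}\le8\omega_a$. Let $\omega(t)$ be the linear interpolation of the values $\omega_a$, placed at the midpoints of the cells and of their translates outside $D$. On $I_a$ we have $\omega_a/2\le\omega(t)\le5\omega_a$ and $|\omega'(t)|\le8\omega_a/r$.

Given a normalized $f$, we remove each electron with probability $\omega(y_j)$ and each phonon in $I_a$ with probability $\omega_a$. To be precise, for $A\subset\{1,\dots,N\}$ form
\[
f_A=f\prod_{j\in A}\sqrt{\omega(y_j)}\prod_{j\notin A}\sqrt{1-\omega(y_j)} .
\]
Apply to $f_A$ the second quantization of the isometry which acts on phonons in $I_a$ by $u\mapsto\sqrt{1-\omega_a}\,u\oplus\sqrt{\omega_a}\,u$. Treat the electrons in $A$ and the second copy of the phonons as parameters. Let $E'$ be the energy of the remaining system, summed over $A$. By Lemma \ref{Add},
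\begin{equation}\label{Rest}
E'\ge\sum_A(\cE_p-C|A|)\|f_A\|^2\ge\cE_p-C\sum_a\omega_a\la n_a\ra,
\end{equation}
where $\la\cdot\ra$ is the expectation in $f$.

We now compare $E'$ with $\la H^{(p)}\ra$ term by term. The removed phonon energy is $\sum_a\omega_a\la N_a\ra$. By the IMS formula, the removed kinetic energy is
\[
\frac12\sum_j\big\|\partial_j\big(\sqrt{\omega(y_j)}f\big)\big\|^2-\sum_j\Big\la\frac{\omega'^2}{8\omega(1-\omega)}(y_j)\Big\ra\ge\sum_a\omega_a\Big\la\frac14T_a-Cn_a\Big\ra .
\]
The terms $V(y_j)$ and $W(y_i-y_j)$ lose the fractions $\omega(y_j)$ and at most $\omega(y_i)+\omega(y_j)$, respectively. For $y_j\in I_a$, the term $g\phi(y_j)$ loses the fraction $1-(1-\omega(y_j))\sqrt{1-\omega_a}\in[0,6\omega_a]$. So, for a suitable $\theta$, the removed interaction energy is at least
\[
-6\sum_a\omega_a\la\mathcal V_a-g\phi_a^\theta\ra\ge-\sum_a\omega_a\Big\la\frac1{16}Q_a+C\Big\ra .
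\]
Here we used Lemma \ref{Cell}, $\kappa*\omega\le2\omega$ and \eqref{r0}.

Add these three contributions to \eqref{Rest}. By \eqref{Pauli}, the terms $Cn_a$ are bounded by $T_a/16$ plus a constant. We obtain
\[
\la H^{(p)}-\cE_p\ra\ge\sum_a\omega_a\Big\la\frac18Q_a-C\Big\ra,
\]
and the lemma follows from the properties of $\omega$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{Local}(ii)}
Choose a real $\varsigma\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\varsigma(t-n)^2=1$. Localize each of the $m$ shifted coordinates with the functions $\varsigma(y_j/r-n)$. By the IMS formula, this costs at most $Cm\|f\|^2$. We may thus assume that $\|f\|=1$ and that, on the support of $f$, these coordinates lie in a fixed set $A$ of at most $6m$ cells, both before and after the shift.

Let $\tilde f(y,q)=f(y-\zeta,q)$ and $\eta=\kappa*\one_A\le1$. The terms of $\cU$ which involve no electron in the cells of $A$ are unchanged by the shift. Applying Lemma \ref{Cell} to $f$ and to $\tilde f$, we get
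\[
\la\tilde f|\cU\tilde f\ra-\la f|\cU f\ra\le C_0r^{1/2}\sum_b\eta_b\big(\la f|Q_bf\ra+\la\tilde f|Q_b\tilde f\ra\big)+Cm .
\]
The shifted electrons have total kinetic energy at most $\sum_{b\in A}\la f|T_bf\ra$, and all other contributions to the $Q_b$ are unchanged. Hence
\[
\sum_b\eta_b\la\tilde f|Q_b\tilde f\ra\le\sum_b\big(\eta_b+\one_A(b)\big)\la f|Q_bf\ra .
\]
Lemma \ref{Stab}, applied to $(2\eta+\one_A)/3$, and \eqref{r0} complete the proof. \qed

\section{Proof of Theorem \ref{Opt}}\label{SecOpt}
Let $\epsilon_1<\epsilon_2<\cdots$ be the Dirichlet eigenvalues of $-\frac12\partial^2+V$ on $D$. For $W=0$ and $\alpha=0$,
\[
E(S')-E(S'-1)=\epsilon_{N/2+S'}-\epsilon_{N/2-S'+1}.
\]
This increases with $S'$, so it suffices to bound $\epsilon_{p+2S}-\epsilon_{p+1}$ for $p=N/2-S$.

Put $b=L/(2S)\ge1/\rho$, and define
\[
v(x)=\exp\big(-b\cos^2(\pi x/b)\big),\qquad V_0=\frac{v''}{2v}.
\]
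Then $\|V_0\|_\infty\le\pi^2(\frac12+\rho)$, and for $\theta\in H_0^1(D)$,
\begin{equation}\label{GST}
\Big\la\theta v\,\Big|\Big(-\frac12\partial^2+V_0\Big)\theta v\Big\ra=\frac12\int|\theta'|^2v^2 .
\end{equation}
Take $V=V_0-\lambda\one_{(0,L)}$. We have $\epsilon_{p+1}>0$ for $\lambda=0$, and $\epsilon_{p+1}\le0$ for $\lambda=\|V_0\|_\infty+\pi^2(p+1)^2/(2L^2)$. Choose $\lambda$ between these values so that $\epsilon_{p+1}=0$. Since $p+1\le\rho L/2$, we get $\|V\|_\infty\le\pi^2(1+\rho)^2$.

The span of the first $p+1$ eigenfunctions contains a $p$-dimensional space of functions vanishing at $0$. The quadratic form is non-positive on this space. By \eqref{GST}, it is strictly positive on $H_0^1(-L,0)\setminus\{0\}$. Restriction to $(0,L)$ therefore yields a $p$-dimensional subspace of $H_0^1(0,L)$ on which the form is non-positive.

The interval $(-L,0)$ consists of $2S$ periods of $v$. On each period, let $\theta$ equal $1$ on the middle half and decrease linearly to $0$ at the endpoints. We have $v^2\le\ex^{-b}$ where $\theta'\neq0$, and $v^2\ge\ex^{-b/2}$ on the middle third. By \eqref{GST}, the Rayleigh quotient of $\theta v$ is at most
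\[
\frac{4\ex^{-b}/b}{b\,\ex^{-b/2}/3}=48\,(S/L)^2\,\ex^{-L/(4S)}.
\]
These $2S$ functions and the $p$-dimensional subspace above live on disjoint intervals. The min--max principle gives the same bound for $\epsilon_{p+2S}$. \qed

\section{Concluding Remarks}\label{SecRem}
\begin{itemize}
\item Theorem \ref{Main} extends to signed measures $V,W$ obeying the bounds in {\bf (H)}, and in particular to point interactions. Indeed, mollification preserves these bounds. The forms converge as in Appendix \ref{App}, because bounded subsets of $H_0^1(D)$ are equicontinuous.

\item The proof also applies to electrons with $n$ spin states. In Section \ref{SecLocal}, only the constant in \eqref{Pauli} changes. Given populations $\lambda_a\ge\lambda_b+2$, treat these two species as up and down, with $2S=\lambda_a-\lambda_b$, and append the coordinates of the other species to $q$. Sections \ref{SecM} and \ref{SecProof} then show that moving one electron from species $a$ to species $b$ lowers the ground state energy by at least $\exp(-C(K,n)L/(\lambda_a-\lambda_b))$. Such moves generate the dominance order, so this is a continuum version of the ordering in \cite{Hak} that is uniform in the volume.

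\item Theorem \ref{Opt} shows optimality over the class {\bf (H)}, up to the constant in the exponent. Particular potentials have much larger gaps; for the free gas at fixed density they are of order $S/L$. We do not know which interactions give such a linear bound. Non-integrable pair potentials are not covered by our argument.
\end{itemize}

\appendix
\section{Removal of the Regularization}\label{App}
Let $P_\varepsilon$ be multiplication by $\ex^{-\varepsilon k^2}$ in the plane wave basis of $L^2(D)$. The coupling term of $H_\varepsilon$ is $g\sum_j\Phi(P_\varepsilon(x_j,\cdot))$. For any operator $P$ with a bounded real symmetric kernel, integration by parts gives, on the form domain of $T+\Nph$,
\begin{equation}\label{LYform}
\la\Psi|\Phi(P(x_j,\cdot))\Psi\ra=-2\operatorname{Re}\big\la\partial_j\Psi\,\big|\,\Phi(P\one_{(-L,x_j)})\Psi\big\ra .
\end{equation}
The right-hand side makes sense for every bounded $P$, and its modulus is at most
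\[
4\sup_{x\in D}\|P\one_{(-L,x)}\|\;\|\partial_j\Psi\|\;\|(\Nph+1)^{1/2}\Psi\| .
\]
The functions $\one_{(-L,x)}$ form a relatively compact subset of $L^2(D)$. Hence, if $P\to1$ strongly, the forms \eqref{LYform} converge to the form with $P=1$, with an error $o(1)(T+\Nph+1)$ for fixed $N$ and $L$. Each approximating form is infinitesimally bounded with respect to $\Nph$. The limit is therefore infinitesimally bounded with respect to $T+\Nph$.

Similarly, $|\la\Psi|V(x_j)\Psi\ra|\le2\|V\|_{L^1(D)}\|\Psi\|\|\partial_j\Psi\|$, and the same holds for $W$. So $U$ is infinitesimally form bounded. Mollifying $V$ and $W$ with an even probability density preserves {\bf (H)}, makes them bounded and continuous, and again changes the form by $o(1)(T+\Nph+1)$.

Convergence of forms in this sense implies norm resolvent convergence, and convergence of the bottom of the spectrum at each total spin. Taking $P=P_\varepsilon$ identifies $H_{\rm F}$ with the form sum for $P=1$. Taking the projections of Subsection \ref{Prelim} with $\nu\to\infty$ shows that the energies $E(S)$ of $H_{\rm F}$ are limits of those of \eqref{Hreg}. Here the phonons in $\ker P$ may be discarded, since they decouple and have ground state energy zero. Any gap bound for \eqref{Hreg} whose constant depends only on $K$ thus holds for $H_{\rm F}$.

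\end{document}
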